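# Complete Echo in Optical Lattices: Full Revival of Breathing Oscillations by a Weak Shaped Pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the dephasing of classical atoms in an optical lattice can be undone completely by modulating the lattice depth alone. At any temperature, one arbitrarily weak pulse applied after a sufficiently long delay $\tau$ returns all but an arbitrarily small fraction of the atoms to the mirror image of their initial state at time $2\tau$. Both breathing and dipole oscillations then revive in full, whereas a conventional weak kick restores at most 28% and 38% of a weak excitation. We also find the price of a nearly complete echo. At low temperature $\theta$, the least loss attainable with a short weak pulse is of order $\ln(1/\theta)/\ln\tau$, with matching upper and lower bounds for $1/\theta\le\tau\le e^{1/\theta}$.

## I. Introduction.

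Atoms in a lattice well oscillate at frequencies that depend on their energies, so any collective oscillation dephases. Bulatov, Kuklov, Vugmeister and Rabitz [1] predicted that a second parametric kick partly revives the breathing mode. Their simulation recovered about 0.25 of the initial amplitude, and they raised the question of optimizing the echo. Motional echoes were later observed [2], studied with optimized lattice displacements [3], and analyzed quantum mechanically [4].

The same problem arises for particle beams. For a weak dipole excitation of a thermal ensemble and a long delay, one parametric kick restores at most $2/(3\sqrt3)\approx0.38$ of the amplitude [5,6]. An analysis of several kicks finds the same maximum [7]. Strong excitation raises it somewhat above one half [6]. For a narrow energy distribution the recovered fraction is a Bessel function $J_1$, which is at most 0.58 [8].

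Two other lines of work are relevant. In free-electron lasers, sawtooth modulations are known to bunch electrons better than sinusoidal ones [9,10]. In control theory, the Liouville equation of a pendulum is approximately controllable if two potentials, $\cos x$ and $\sin x$, are available with unrestricted amplitudes [11]. This does not cover a weak modulation of the depth alone.

In this paper we show that such a modulation suffices for a complete echo, and we determine how fast completeness can be approached. The sawtooth idea is borrowed from Refs. [9]. The difficulty in a lattice is that a single function of time must imprint the correct sawtooth on all orbits at once, although different harmonics of different orbits resonate at the same frequency. At low temperature these resonances can be kept apart. In general we separate them by linearizing about an auxiliary drive that has no net effect, in the spirit of Coron's return method [12].

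## II. The model and main results.

We use the classical model of Ref. [1],

$$\ddot x=-[1+k(t)]\sin x,\qquad E=\tfrac12p^2+U,\qquad U=1-\cos x,\qquad p=\dot x. \tag{1}$$

Time is measured in units of the inverse harmonic frequency, and $x$ is taken modulo $2\pi$. The temperature in units of the lattice amplitude is $\theta=k_BT/V_0$. In the notation of Ref. [1], $x=2\tilde x$ and $\theta=4\Theta$.

The oscillation is excited at $t=0$. The refocusing pulse is $k(t)=g(t-\tau)$, where $g(s)=0$ for $|s|>L$ and $L\le\tau$. Let $A=\int|g|\,ds$. We call the pulse *thin* if

$$A(1+L)\le1. \tag{2}$$

Such a pulse acts mainly through the dephasing that follows it, as a thin lens acts through the propagation behind it. The weak delta kicks of Refs. [1,5,8] are limits of thin pulses.

Let $(\phi,I)$ be the angle and action, with $\phi=0$ at $x=0$ (and $p>0$ for trapped atoms). Let $\omega(I)>0$ be the frequency. The reflection $\phi\to-\phi$ is the map $(x,p)\to(-x,p)$. We define the mirror error and the echo efficiencies by

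$$\chi=\phi(2\tau)+\phi(0),\qquad \eta_l=\frac{|\langle E^l e^{il\chi}\rangle|}{\langle E^l\rangle},\qquad l=1,2. \tag{3}$$

Here $E$ is the initial energy and the average is over the Gibbs distribution of trapped atoms. An atom that leaves the well contributes zero.

The weights have a simple origin. At low temperature, a weak displacement ($l=1$) or a weak parametric kick ($l=2$) changes the density by a relative amount proportional to $E^{l/2}\cos(l\phi+{\rm const})$. The oscillating part of $x^l$ has the same form. Thus, to leading order, $\eta_1$ and $\eta_2$ are the ratios of the echo to the initial signal for the dipole and breathing modes.

**Theorem 1 (complete echo).** *Let the atoms have any probability density at $t=0$, trapped or not, and let $\varepsilon>0$. For every sufficiently large $\tau$ there is a smooth thin pulse with $\max|g|\le\varepsilon$ such that, with probability at least $1-\varepsilon$,*

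$$|x(2\tau)+x(0)|+|p(2\tau)-p(0)|\le\varepsilon. \tag{4}$$

*At every temperature, the supremum of $\eta_l$ over thin pulses tends to 1 as $\tau\to\infty$.*

The reflection $(x,p)\to(-x,p)$ reverses the free motion, so Eq. (4) gives $x(2\tau-t)\approx-x(t)$ for bounded $t$. The entire initial signal is replayed backward, however strong the excitation was.

**Theorem 2 (optimal loss).** *There are absolute constants $\theta_0,c,C>0$ such that, for $\theta\le\theta_0$, $1/\theta\le\tau\le e^{1/\theta}$ and $l=1,2$,*

$$c\,\frac{\ln(1/\theta)}{\ln\tau}\ \le\ 1-\sup_{\rm thin}\eta_l\ \le\ C\,\frac{\ln(1/\theta)}{\ln\tau}. \tag{5}$$

*The lower bound holds for all $\tau\ge1/\theta$.*

The pulses giving the upper bound are explicit and consist of $M$ frequency bands. Their efficiencies, in the limit $\tau\to\infty$ followed by $\theta\to0$, are as follows.

| Refocusing pulse | Dipole, $\eta_1$ | Breathing, $\eta_2$ |
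|---|---|---|
| best delta kick | 0.385 [5,6] | 0.279 |
| one band | 0.582 | 0.486 |
| two bands | 0.74 | 0.67 |
| $M$ bands | $\ge1-1/M$ | $\ge1-4/M$ |

## III. Analysis. Comparison with the conventional echo.

Below, $c$ and $C$ are positive constants that may change from line to line. They are absolute in Secs. A–D.

### A. The pulse as a lens.

For trapped atoms, the Fourier series of ${\rm sn}^2$ [13] gives

$$U=\bar U(I)-\sum_{n\ge1}U_n\cos2n\phi,\qquad U_n=\frac{16\,\omega^2nq^n}{1-q^{2n}}. \tag{6}$$

Here $q$ is the elliptic nome for the modulus $\sqrt{E/2}$. The functions $E,\bar U,q,\omega$ are analytic in $I$ near zero, with $E\simeq I$, $q\simeq I/32$ and $\omega\simeq1-I/8$.

Put $y=\ln I$. The equations of motion are

$$\dot\phi=\omega+g\,\partial_IU,\qquad \dot y=-g\,I^{-1}\partial_\phi U. \tag{7}$$

By Eq. (6), the functions $\omega$, $\partial_IU$ and $I^{-1}\partial_\phi U$ and their derivatives in $(\phi,y)$ are bounded for $E\le1$. A thin pulse therefore changes $y$ by $O(A)$. Atoms that start below a small fixed energy $E_0$ stay below $E=1$.

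Let $\psi=\phi(0)+\omega\tau$ be the unperturbed phase at the center of the pulse. During the pulse, $\phi$ differs from $\psi+\omega s$ by $O(A(1+L))$. Hence

$$\delta I=-\int g(s)\,\partial_\phi U(\psi+\omega s,I)\,ds+O(A^2(1+L)).$$

After the pulse the atom moves with frequency $\omega(I+\delta I)$. For even $g$ and $E\le E_0$ this yields

$$\chi=2\psi+\sum_{n\ge1}\beta_n\sin2n\psi+O\big(A(1+L)(1+\tau A)\big), \tag{8}$$

$$\beta_n=2n\tau|\omega'|\,U_n\,\hat g(2n\omega),\qquad \hat g(f)=\int g(s)\cos fs\,ds, \tag{9}$$

where $\omega'=d\omega/dI$. In the thermal average, $\psi$ is uniform on each orbit.

The echo is complete if the sum in Eq. (8) cancels $2\psi$ modulo $2\pi$. This requires the sawtooth coefficients

$$\beta_n=b_n\equiv2(-1)^n/n\quad\text{on every orbit.} \tag{10}$$

### B. The conventional kick.

For $g=A\delta(s)$ at low temperature, only $\beta_1\simeq A\tau E/8$ survives. The average of $e^{il\chi}$ over $\psi$ is $(-1)^lJ_l(l\beta_1)$. Set $\kappa=A\tau\theta/4$, and let $\tau\to\infty$ and then $\theta\to0$ at fixed $\kappa$. Then

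$$\eta_l=\frac1{l!}\int_0^\infty z^le^{-z}J_l(l\kappa z/2)\,dz,$$

that is,

$$\eta_1=\frac{\kappa/2}{(1+\kappa^2/4)^{3/2}},\qquad \eta_2=\frac{3\kappa^2/2}{(1+\kappa^2)^{5/2}}. \tag{11}$$

The first expression is the known beam echo [5,6]. The second has the maximum $(3/5)^{5/2}\approx0.279$. The parameters of Ref. [1] correspond to $\kappa=0.63$ and give $\eta_2=0.26$, close to the value reported there.

The kick thus falls short of Eq. (10) in two ways. Its strength varies with the energy, and it lacks the higher harmonics.

### C. Shaped pulses: the upper bound of Theorem 2.

Let

$$M=\left\lfloor\frac{\ln\tau}{32\ln(1/\theta)}\right\rfloor,\qquad E_1=2\theta\ln(1/\theta).$$

If $M=0$ the bound is trivial, so assume $M\ge1$. Take a smooth cutoff $w(E)$ that equals 1 on $[\theta^2,E_1]$, vanishes outside $[\theta^2/2,2E_1]$, and satisfies $|w^{(j)}|\le C\theta^{-2j}$ for $j\le2$. Atoms outside $[\theta^2,E_1]$ carry a share $O(\theta)$ of the weight in Eq. (3).

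For $E\le2E_1$, the frequency $2n\omega$ lies in the band $[2n(1-\delta),2n]$, where $\delta=1-\omega|_{2E_1}\le\theta\ln(1/\theta)$. Since $\ln\tau\le1/\theta$, we have $(M+1)\delta<1$. Each of the first $M$ bands is therefore disjoint from all other bands, including those with $n>M$.

We can consequently define an even function $g_*$ by

$$\hat g_*\big(2n\omega(E)\big)=\frac{b_n\,w(E)}{2n|\omega'|\,U_n},\qquad 1\le n\le M, \tag{12}$$

with $\hat g_*=0$ at all other positive frequencies. The pulse is $g=g_*/\tau$ for $|s|\le L=\tau^{1/2}$.

On the support of $w$, Eq. (6) bounds the function (12) and its first two frequency derivatives by $(C/\theta^2)^{n+2}$. Integrating twice by parts in the inverse Fourier transform gives, for small $\theta_0$,

$$|g_*(s)|\le\frac{B}{1+s^2},\qquad B=\theta^{-7M}\le\tau^{7/32}.$$

Hence $A\le\pi B/\tau$, and the pulse is thin. The error term in Eq. (8) is $O(B^2\tau^{-1/2})$. Cutting off $g_*$ at $|s|=L$ changes the sum in Eq. (8) by $O(B/L)$. Both errors are $O(\tau^{-1/16})=O(\theta^2)$, because $\tau\ge\theta^{-32}$.

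With $u=2\psi$ reduced to $(-\pi,\pi)$, we obtain for $\theta^2\le E\le E_1$

$$\chi=u+\sum_{n\le M}b_n\sin nu+O(\theta^2)\pmod{2\pi}. \tag{13}$$

The main term is the remainder of the Fourier series of $u$. Its mean square is $\sum_{n>M}2/n^2\le2/M$. Using $1-\cos l\chi\le l^2\chi^2/2$, we find

$$\eta_l\ge1-l^2/M-C\theta. \tag{14}$$

Since $\theta\le1/M$, this proves the upper bound in Eq. (5).

For fixed $M$, the same construction realizes any prescribed values of $b_1,\dots,b_M$ as $\tau\to\infty$. One band gives $\eta_l=\max J_l$. Two bands give

$$\eta_l=\Big|\sum_jJ_j(lb_2)\,J_{l+2j}(-lb_1)\Big|.$$

The entries in the table follow from tabulated Bessel functions, with $(b_1,b_2)=(-2,0.8)$ for $l=1$ and $(-1.75,0.6)$ for $l=2$.

### D. The lower bound of Theorem 2.

A sawtooth has a jump, whereas a thin pulse produces only a limited number of appreciable harmonics. The next lemma converts this into a loss, whatever the amplitudes of the harmonics.

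**Lemma 1.** *Let $f=f_0+P$, where $P$ is a real trigonometric polynomial of degree at most $N\ge1$. Suppose that $f_0$ is real, $|f_0'|\le C_0$, and $f_0$ increases by a positive multiple of $2\pi$ over a period. Then*

$$\Big|\frac1{2\pi}\int_0^{2\pi}e^{if}d\phi\Big|\le1-\frac{c(C_0)}{N}.$$

*Proof.* It suffices to show that $\int[1-\cos(f-\gamma)]\,d\phi\ge c/N$ for every real $\gamma$. Put $b=\max|P'|$ and $C_1=\max(4C_0,8\pi)$.

If $b\le C_1N$, then $|f'|\le CN$. The function $f-\gamma$ passes through an odd multiple of $\pi$. The integrand is at least 1 on an interval of length $c/N$ around that point.

If $b>C_1N$, Bernstein's inequality $|P''|\le Nb$ gives $|P'|\ge b/2$ on an interval of length $1/N$. There $b/4\le|f'|\le2b$. So $f$ sweeps monotonically through a range $\Delta\ge b/(4N)\ge2\pi$, at least half of which consists of full cycles. Changing the variable to $f$ bounds the integral below by $\Delta/(4b)\ge1/(16N)$. ∎

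Now fix any thin pulse and an orbit with $E\le\theta$. Let $\phi_\mp$ be the phases at the times $\tau\mp L$, and let $\omega_+$ be the frequency after the pulse. Exactly,

$$\chi=\phi_-+\phi_+(\phi_-)+(\tau-L)\,\omega_+(\phi_-)+{\rm const}. \tag{15}$$

*The phase $\phi_+$ has bounded slope.* For a variation of a solution of Eq. (7), put $\nu=|\delta\phi|+(1+L)|\delta y|$. Then

$$\dot\nu\le C\big[(1+L)^{-1}+(1+L)|g|\big]\nu.$$

Equation (2) and Gronwall's inequality give $|d\phi_+/d\phi_-|\le C$. Also, $\phi_+$ increases by $2\pi$ when $\phi_-$ does.

*The frequency $\omega_+$ is analytic in a wide strip.* Use the variables $a_\pm=\sqrt I\,e^{\pm i\phi}$. By Eq. (6), $U$ is analytic in $(a_+,a_-)$ for $r=\max|a_\pm|\le r_0$, with some $r_0>0$, and its gradient is $O(r)$. The equations of motion are

$$\dot a_\pm=\pm i\big[\omega(a_+a_-)\,a_\pm+g\,\partial U/\partial a_\mp\big].$$

Start with real $I$ and complex $\phi_-$. As long as $r\le r_0$, we have $|d(a_+a_-)/dt|\le C|g|$. Hence $|{\rm Im}\,\omega|\le CA$ and $\dot r\le C(A+|g|)r$. By Eq. (2), $r$ grows at most by a constant factor during the pulse.

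It follows that $\omega_+(\phi_-)$ is analytic and bounded in the strip $\sqrt I\,e^{|{\rm Im}\,\phi_-|}\le c$. It has period $\pi$ by parity. Its coefficient of $e^{\pm2in\phi_-}$ is therefore at most $C(CI)^n\le C\theta^{n/2}$.

Truncate the Fourier series of $\omega_+$ at

$$N=\lceil6\ln\tau/\ln(1/\theta)\rceil.$$

This changes $\chi$ by $O(\tau\theta^{N/2})=O(\tau^{-2})$, which is negligible compared with $1/N$ when $\tau\ge1/\theta_0$. Lemma 1, applied to the truncated $l\chi$, shows that the orbit average of $e^{il\chi}$ has modulus at most $1-c/N$. The orbits with $E\le\theta$ carry a fixed positive share of the weight in Eq. (3). Thus $1-\eta_l\ge c/N$, and Theorem 2 is proved. ∎

### E. Arbitrary temperature: proof of Theorem 1.

At fixed temperature the high bands overlap, and Eq. (12) becomes overdetermined. We remove this obstruction with a weak, fast pump. The pump leaves the actions unchanged, but its sidebands couple a probe to $\cos2x,\cos3x,\dots$ as well as to $\cos x$.

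Choose a compact set $\mathcal A$ of the form $\{E\in[e,2-e]\cup[2+e,1/e]\}$, with $e>0$ so small that $\mathcal A$ has probability at least $1-\varepsilon/2$. On $\mathcal A$ the variables $(\phi,I)$ are smooth and $\omega'\ne0$. All estimates below hold on a fixed neighborhood of $\mathcal A$, and constants may depend on $\varepsilon$ and on the density.

The pulse is

$$g(s)=h^3a(hs)\cos\frac sh+\frac1\tau\sum_{r=0}^mh^{-5r}f_r(s)\cos\frac{rs}h,\qquad h=\tau^{-1/(20m+20)}. \tag{16}$$

The first term is the pump and the second is the probe. The functions $a$ and $f_r$ are smooth and supported in $(-1,1)$, and $a=1$ on $[-\frac12,\frac12]$. The integer $m$ and the $f_r$ will be chosen independently of $\tau$.

The probe is $O(\tau^{-3/4})$. Thus $\max|g|=O(h^3)$, $L=1/h$ and $A(1+L)=O(h)$. The pulse is weak and thin for large $\tau$.

**Step 1: removing the pump.** Put $\alpha=s/h$, $\sigma=hs$ and $R=20m+22$. We apply canonical averaging [14] twice to the Hamiltonian with the pump alone.

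Suppose its part with zero mean in $\alpha$ is $h^jF$, starting from $j=3$. The transformation generated by $h^{j+1}\int F\,d\alpha$ removes this part and creates only terms $O(h^{j+1})$. After finitely many steps the Hamiltonian is $E+O(h^4)$ and is independent of $\alpha$ up to $O(h^R)$.

Next suppose the part with zero mean in $\phi$ is $h^jF$, starting from $j=4$. The generator $h^j\omega^{-1}\int F\,d\phi$ removes it. Again only terms $O(h^{j+1})$ are created, because the remaining time dependence is through $\sigma$.

The result is a canonical map $(x,p)=\Psi(X,P;\alpha,\sigma,h)$ that brings the Hamiltonian to the form

$$K(I,\sigma,h)+O(h^R),\qquad K=E(I)+O(h^4). \tag{17}$$

The map is smooth down to $h=0$, periodic in $\alpha$, and within $O(h^4)$ of the identity. It equals the identity for $|\sigma|\ge1$ and is independent of $\sigma$ for $|\sigma|<\frac12$. The estimates also hold for derivatives.

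**Step 2: the sidebands.** Let $\xi(X,P,\alpha,h)$ be the $x$ component of $\Psi$ for $|\sigma|<\frac12$.

**Lemma 2.** *For $0\le r\le m$,*

$$\frac1{2\pi}\int_0^{2\pi}\cos r\alpha\,\cos\xi\,d\alpha=h^{5r}\big[Q_r(X)+O(h)\big], \tag{18}$$

*together with derivatives in $(X,P)$. Here $Q_r$ is a real cosine polynomial with leading term $(r+1)8^{-r}\cos(r+1)X$.*

*Proof.* Let $D$ be the derivative along the flow of $K$. Equation (1) becomes

$$(\partial_\alpha+hD)^2\xi=-(h^2+h^5\cos\alpha)\sin\xi+O(h^R). \tag{19}$$

Expand $\xi$ in monomials $h^je^{in\alpha}$, beginning with $\xi=X$. At order $h^j$, Eq. (19) expresses the second $\alpha$ derivative of the coefficient through lower orders. By induction, only monomials with $j\ge5|n|$ occur. The same is then true of $\cos\xi$.

Call a monomial extremal if $j=5n$. A product is extremal only if each factor is, and the factors $hD$ and $h^2$ are not. With $\zeta=h^5e^{i\alpha}$, the extremal terms therefore form a series $Y=X+\sum_{n\ge1}Y_n\zeta^n$ that satisfies, to the orders needed,

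$$(\zeta\partial_\zeta)^2Y=\tfrac12\zeta\sin Y. \tag{20}$$

Recursively, $Y_n$ is a real sine polynomial in $X$ of degree at most $n$. Equation (18) follows, with $Q_r$ the coefficient of $\zeta^r$ in $\cos Y$.

To find the leading term, keep in $i(Y-X)$ only the powers of $v=\zeta e^{iX}$, and call their sum $W(v)$. Equation (20) gives

$$(v\partial_v)^2W=\tfrac14ve^W,\qquad W(0)=0.$$

Its unique power series solution is $e^W=(1-v/8)^{-2}$. Hence $Q_r$ contains $\frac12(r+1)8^{-r}e^{i(r+1)X}$, and no higher harmonic. ∎

**Step 3: the available lenses.** Let $x(s;z)$ be the free trajectory through $z=(x,p)$ at $s=0$, and define

$$G(z)=\sum_{r=0}^m\int f_r(s)\,Q_r\big(x(s;z)\big)\,ds. \tag{21}$$

Call a function even if it is invariant under $z\to-z$.

**Lemma 3.** *As $m$ and the $f_r$ vary, sums of $G$ and a smooth function of $E$ are dense in the $C^1(\mathcal A)$ norm among smooth even functions.*

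*Proof.* Let $\mathcal V$ be the closure of these sums. It is a linear space. By Lemma 2, the $Q_r$ and the constants span all cosine polynomials $V(x)$. Letting the $f_r$ tend to derivatives of the delta function shows that $\mathcal V$ contains

$$(p\,\partial_x-\sin x\,\partial_p)^jV=p^jV^{(j)}(x)+(\text{even terms of lower degree in }p).$$

We show by induction on $j$ that $\mathcal V$ contains every even function $p^jF(x)$ with $F$ a trigonometric polynomial. The case $j=0$ is immediate. For $j\ge1$, the function $F$ has the parity of $j$. If it has zero mean, it equals $V^{(j)}$ for some $V$. A constant $F$ occurs only for even $j$, and then $p^j-(2E)^{j/2}$ has lower degree in $p$. This completes the induction.

Polynomials in $p$, $\cos x$ and $\sin x$ are $C^1$-dense on compact sets. Symmetrizing them proves the lemma. ∎

**Step 4: the echo.** Given $\delta>0$, choose a smooth odd function $\Lambda$ of period $\pi$ with $\Lambda(\psi)=-2\psi$ for $|\psi|\le\pi/2-\delta$.

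The map $z\to-z$ shifts $\phi$ by $\pi$ on trapped orbits. On untrapped orbits it exchanges the two directions of motion and preserves $(\phi,I)$. So $(\omega')^{-1}\int_0^\phi\Lambda$ is a smooth even function on $\mathcal A$. Since $\partial_\phi$ annihilates functions of $E$, Lemma 3 provides $m$ and $f_r$ such that

$$|\omega'\partial_\phi G-\Lambda(\phi)|\le\delta\quad\text{on }\mathcal A. \tag{22}$$

Fix this choice and let $\tau\to\infty$. In the variables of Step 1, the probe adds the term $({\rm probe})\times(1-\cos\xi)$ to Eq. (17). There are three contributions to the change of action.

1. The remainder in Eq. (17) acts for a time $2/h$ and contributes $O(h^{R-1})=O(h/\tau)$.
2. While the probe acts, the trajectory is within $O(\tau^{-3/4})$ of the flow of $K$. Evaluating the probe force on that flow therefore causes an error $O(\tau^{-3/2})$.
3. Along that flow, the terms with zero mean in $\alpha$ integrate to less than any power of $h$, by repeated integration by parts. The mean terms are given by Eq. (18). In them the flow of $K$ can be replaced by the free flow, from which it differs by $O(h^3)$.

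Altogether,

$$\delta I=\tau^{-1}\big[\partial_\phi G(\psi,I)+O(h)\big].$$

The extra phase acquired during the pulse is $O(h^3+\tau^{-3/4}/h)=O(h)$. Since $\Psi$ is the identity before and after the pulse,

$$\chi=2\psi+\omega'\partial_\phi G(\psi,I)+O(h). \tag{23}$$

By Eq. (22), $\chi$ is within $\delta+O(h)$ of a multiple of $2\pi$, unless $\psi$ is within $\delta$ of $\pi/2$ modulo $\pi$. The exceptional initial conditions occupy a fraction $2\delta/\pi$ of the area of $\mathcal A$, whatever the value of $\tau$. Because the density is integrable, their probability is below $\varepsilon/2$ for small $\delta$.

For all other points of $\mathcal A$, the final action is $I+O(1/\tau)$ and the final angle is $-\phi(0)+O(\delta+h)$. This gives Eq. (4) for small $\delta$ and large $\tau$. Applying Eq. (23) to the Gibbs density weighted by $E^l$ gives $\sup\eta_l\to1$. ∎

## IV. Conclusion

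The partial revival found in Ref. [1] reflects the shape of the refocusing pulse. A delta kick acts on the phase as a sinusoidal lens whose strength varies with energy. A shaped pulse can imprint the same sawtooth on nearly every orbit, which restores the breathing and dipole oscillations completely at any temperature. Two frequency bands already raise the limiting breathing efficiency from 0.28 to 0.67.

The last few percent are costly. By Theorem 2, any thin pulse needs a delay exponential in the inverse loss, and at low temperature our pulses attain this scaling over the stated range of delays.

The analysis is classical, one-dimensional and free of dissipation. In an experiment, the delay will be limited by decoherence and by the quantum revival time discussed in Ref. [1]. Theorem 1 gives no convergence rate at fixed temperature. It also remains open whether long or strong pulse sequences, which violate Eq. (2), can beat the logarithmic law.
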